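\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate, url}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{theorem}{section} \numberwithin{equation}{section}

\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\rd}{\textnormal{rd}}
\newcommand{\ab}{\textnormal{ab}}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
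\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Galois Representations for Non-Normal Fields]
{On the typical degree of the Galois representations attached to an arbitrary field of small discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L/K$ be an extension of number fields of degree $n$, not necessarily
normal. We prove unconditionally that the Artin factorization of $\zeta_L(s)$
over $K$ involves an irreducible representation of degree
$\gg \log n/([K:\Q]\log \rd_L)$, where $\rd_L$ is the root discriminant.
This order of magnitude is optimal, and we obtain the optimal constant as
$\rd_L\to\infty$. We also prove that representations this large account for
all but $n^{\epsilon}$ of the degree. Rouse and Thorne had found one
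representation of degree $\gg (\log n)^{1/5}$, for $[K:\Q]$ and $\rd_L$
bounded, assuming that $L/K$ is Galois and that the Artin Conjecture and the
Generalized Riemann Hypothesis hold.
\end{abstract}
\maketitle

\section{Introduction}
The {\itshape root discriminant} of a number field $L$ is
$\rd_L := |\Disc(L)|^{1/[L:\Q]}$. The class field towers of Golod and
Shafarevich \cite{GS} show that it can remain bounded as the degree grows, but
few other constructions with this property are known; see Odlyzko's survey
\cite{O}. One would therefore like to know what a small root discriminant
forces on the structure of a field. For example, Leshin \cite{Leshin} showed
that a number field has only finitely many solvable extensions of bounded
derived length and bounded root discriminant.

Rouse and Thorne \cite{RT} approached the question through representation
theory. Suppose that $L/K$ is Galois, and let $r$ be the largest degree of an
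irreducible complex representation of $\Gal(L/K)$. Their main theorem states
that, under the Artin Conjecture and the Generalized Riemann Hypothesis,
\begin{equation}\label{eq:RT}
r \gg \frac{(\log [L:\Q])^{1/5}}{(\log \rd_L)^{2/5}[K:\Q]^{3/5}}.
\end{equation}
Unconditionally they obtained $r\gg \log\log[L:\Q]/\log\log\log[L:\Q]$ for
bounded $[K:\Q]$ and $\rd_L$. They left aside non-normal extensions, noting
that these present additional difficulties.

In this paper we treat all extensions. Let $L/K$ have degree $n$ and normal
closure $\widetilde L$, and put $G=\Gal(\widetilde L/K)$ and
$H=\Gal(\widetilde L/L)$. We always assume that $L\neq\Q$. If
$m_\rho=\dim\rho^H$ is the multiplicity of $\rho$ in the permutation
representation $\C[G/H]$, then
\begin{equation}\label{eq:factor}
\zeta_L(s)=\prod_{\rho\in\Irr(G)}L(s,\rho)^{m_\rho},
\qquad n=\sum_{\rho\in\Irr(G)}m_\rho\deg\rho .
\end{equation}
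We call the $\rho$ with $m_\rho>0$ the {\itshape constituents} of $L/K$. For a
Galois extension these are all the irreducible representations of $\Gal(L/K)$.

Our first result removes all three hypotheses from \eqref{eq:RT}, and its
bound is at least a constant times the fifth power of the one there.

\begin{theorem}\label{thm_max}
Let $L/K$ be any extension of number fields, and let $r$ be the largest degree
of a constituent of $L/K$. Then
\[
[L:\Q]\le \big(C_1\,\rd_L\log^2\rd_L\big)^{r[K:\Q]}.
\]
In particular,
\begin{equation}\label{eq:main}
r\gg \frac{\log[L:\Q]}{[K:\Q]\log\rd_L},
\end{equation}
and the implied constant may be taken to be $1-o(1)$ as $\rd_L\to\infty$.
\end{theorem}

Our second result shows that constituents of this size are the rule. For an
integer $r\ge1$, let
\[
N_r:=\sum_{\deg\rho\le r}m_\rho\deg\rho
\]
be the part of $n$ contributed by the constituents of degree at most $r$.

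\begin{theorem}\label{thm_count}
For any extension $L/K$ of number fields of degree $n$, and any $r\geq 1$,
\begin{equation}\label{eq:count}
N_r\le \big(C_2\,\rd_L\log^2\rd_L\big)^{r[K:\Q]}
\exp\Big(C_2(\log r)^{3/2}\sqrt{\log(n/N_r)}\Big).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor_most}
There is a constant $C_3>0$ such that, if $0<\epsilon<1$ and $n$ is large in
terms of $\epsilon$, then the constituents of $L/K$ of degree at most
\[
\frac{C_3\,\epsilon\log n}{[K:\Q]\log\rd_L}
\]
contribute at most $n^{\epsilon}$ to the sum in \eqref{eq:factor}. Any
$C_3<1$ is admissible, provided that $\rd_L$ and $n$ are also large in terms
of $C_3$.
\end{corollary}

\begin{remark}
One would like to delete the second factor in \eqref{eq:count}. It is absorbed
by the first when $r\ge\sqrt{\log n}\,(\log\log n)^{3/2}$, but we are unable
to remove it for all $r$. Doing so would show that a fixed $K$ has at most
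$e^{O_K(r)}$ unramified Galois extensions with group $\Alt(r+1)$, which as far
as we know is open. It would also settle an arithmetic analogue of a question
of Wigderson on expanding groups, for which see \cite{J,MW}.
\end{remark}

The following example shows that \eqref{eq:main} has the correct order when
$\rd_L$ is bounded. Let $F$ run through an infinite Hilbert class field tower
over a quadratic field, put $f=[F:\Q]$, and form $L$ by adjoining to $F$ the
square roots of all its units. Then $L/\Q$ is Galois and $[L:F]\ge 2^{f/2}$.
Every character of $\Gal(L/F)$ has conductor dividing $4$, so
$\rd_L\le4\,\rd_F$ is bounded. Since $\Gal(L/\Q)$ has an abelian subgroup of
index $f$, its irreducible representations all have degree at most
$f\le2\log_2[L:\Q]$.

The constant $1$ in Theorem \ref{thm_max} is also optimal, for every value of
$r$ and of $[K:\Q]$.

\begin{proposition}\label{prop_sharp}
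Let $K/\Q$ be abelian, $r\ge1$, and $\epsilon>0$. There are Galois extensions
$L/K$, with $\rd_L$ arbitrarily large and with all constituents of degree at
most $r$, such that $[L:K]\ge \rd_L^{(1-\epsilon)r[K:\Q]}$.
\end{proposition}

We now describe the proofs. The unconditional argument of \cite{RT} finds a
small subfield over which $L$ is abelian and applies class field theory, and
we too finish with class field theory. For non-normal $L$, however, no such
subfield need exist. A dihedral extension of odd prime degree has $r=2$ and no
intermediate fields at all. Nor can we replace $L$ by $\widetilde L$, which
may have far larger representations and a far larger root discriminant (for
the latter see \cite[Theorem E]{JT}).

The dihedral extension does become abelian after a quadratic base change, and
we show that base changes of small degree explain the small constituents in
general. Let $\ab_r$ be the largest degree of an abelian extension $M/F$ with
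$K\subseteq F\subseteq\widetilde L$, $[F:K]\le r$, and $M\subseteq LF$.
Equivalently, with $U'$ denoting the commutator subgroup of $U$,
\[
\ab_r=\max_{[G:U]\le r}\,[U:U'(U\cap H)].
\]
Both $N_r$ and $\ab_r$ depend only on the pair $(G,H)$.

\begin{theorem}\label{thm_group}
Let $G$ be a finite group and $H$ a subgroup of index $n$. For all $r\ge1$,
\[
\ab_r\le N_r\le \ab_r\cdot
\exp\Big(C_4(\log r)^4+C_4(\log r)^{3/2}\sqrt{\log(n/N_r)}\Big).
\]
\end{theorem}

Thus $N_r=\ab_r\cdot n^{o(1)}$ whenever $\log r=o((\log n)^{1/4})$. The idea
is that an irreducible tensor product of constituents is again a constituent.
As there are at most $n$ constituents, many of the small ones must be related
to each other: either they are induced from a common subgroup, or they have a
common tensor factor. We remove this common part and repeat until only
one-dimensional characters are left. The classification of finite simple
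groups enters through Lemma \ref{lem:simple}.

The resulting field $F$ need not lie in $L$, so we must also control its
ramification. We prove that $\rd_M\le\rd_L\,\rd_F^{1/2}$, which is exactly
what is needed to obtain the sharp exponent.

\begin{remark}
For $H=1$, the lower bound in Theorem \ref{thm_group} is essentially due to
Lubotzky and Martin \cite[Lemma 2.6]{LM}, and Sabatini \cite{S} gave a version
for transitive actions. Upper bounds for $H=1$ were proved by Sabatini
\cite{S} and Jezernik \cite{J}. The latter shows that a $d$-generated finite
group has at most $\ab_r\cdot\exp((d-1)r\log r+O(dr))$ irreducible
representations of degree at most $r$. In our range $r\asymp\log n$, this
exceeds $n$ already for $d=2$.
\end{remark}

\begin{remark}
The square root in Theorem \ref{thm_group} is necessary. Let $G$ be the free
group of class $2$ and exponent $3$ on $k$ generators, and $H=1$, so that
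$n=3^{k(k+1)/2}$. Then $\ab_3=3^{2k-2}$ for $k\geq 2$. Each of the
$\gg3^{2k}$ alternating forms of rank $2$ on $\mathbb{F}_3^k$ contributes
$3^k$ to $N_3$, so $N_3/\ab_3\gg3^k$.
\end{remark}

The letters $C_1,C_2,\ldots$ denote positive absolute constants, and the
constants implied by $\ll$ and $O(\cdot)$ are absolute unless indicated
otherwise. Representations are complex and finite-dimensional with finite
image. We take them to be unitary and count them up to isomorphism. We write
$\N\mfp$ for the absolute norm of an ideal, and $h_F$ for the class number
of $F$.

Section \ref{sec_background} collects the results that we quote.
Theorem \ref{thm_group} is proved in Section \ref{sec_group},
Theorems \ref{thm_max} and \ref{thm_count} and Corollary \ref{cor_most} in
Section \ref{sec_main}, and Proposition \ref{prop_sharp} in
Section \ref{sec_sharp}.

\section{Background on discriminants and finite groups}\label{sec_background}

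If a finite group $I$ acts on a finite set $X$, put
\[
c_I(X):=1-\frac{|I\backslash X|}{|X|}
=\frac1{|X|}\sum_{x\in X}\Big(1-\frac1{|Ix|}\Big).
\]
Let $F$ be the fixed field of a subgroup $U$ of $G=\Gal(\widetilde L/K)$. The
relative discriminant of $F/K$ is the Artin conductor of $\C[G/U]$
\cite[Ch. VII.11]{N}. By the definition of the conductor and the formula for
discriminants in towers,
\begin{equation}\label{eq:rd}
\log\frac{\rd_F}{\rd_K}=\frac1{[K:\Q]}\sum_{\mfp}\log\N\mfp
\sum_{i\ge0}\frac{|G_{\mfp,i}|}{|G_{\mfp,0}|}\,c_{G_{\mfp,i}}(G/U).
\end{equation}
Here $\mfp$ runs over the primes of $K$, and the $G_{\mfp,i}$ are the
ramification groups of a prime of $\widetilde L$ above $\mfp$. A linear
inequality among the $c_I$ which holds for every subgroup $I$ therefore gives
an inequality among root discriminants. This device is studied by Jones and
Roberts in \cite{JR}. We also recall that $\rd_F\le\rd_M$ when
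$F\subseteq M$, and that Minkowski's bound gives $\rd_L\ge\pi/2$ for $L\ne\Q$.

We will use the following facts about finite groups, in which $m\ge2$.

\begin{enumerate}
\item[(G1)] A primitive permutation group $P$ of degree $m$ either has order
at most $\exp(O(\log^2m))$, or satisfies
$\Alt(a)^l\le P\le\Sym(a)\wr\Sym(l)$ with $a\geq 5$ and $a^l\le m$. This is
due to Cameron \cite{Cam}; see also Mar\'oti \cite[Theorem 1.1]{Mar}.

\item[(G2)] If $a\ge10$ and $1\le j\le a/5$, then a subgroup of $\Alt(a)$ of
index less than $\binom aj$ contains the pointwise stabilizer of some $j$
points \cite[Theorem 5.2A]{DM}.

\item[(G3)] A finite nonabelian simple subgroup of $\PGL_m(\C)$ is either
alternating or of order at most $\exp(O(\log^2m))$. This follows from the
classification and the bounds of Landazuri and Seitz \cite{LaS}.

\item[(G4)] The sum of $1/\deg\rho$ over $\rho\in\Irr(\Sym(a))$ is bounded
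independently of $a$ \cite[Theorem 1.1]{LiS}. Hence $\Alt(a)$ has $O(m)$
irreducible representations of degree at most $m$.

\item[(G5)] A group of order $J$ has at most $J^{1+\log_2J}$ irreducible
projective representations up to conjugacy. Indeed, they all lift to one Schur
cover. The Schur multiplier has order at most $J^{\log_2J}$, by restriction to
Sylow subgroups and Green's bound $p^{a(a-1)/2}$ for groups of order $p^a$
\cite{Green}.
\end{enumerate}

Finally, a subgroup of index $J$ lies in at most $J^{\log_2J}$ subgroups,
since each of these is generated by it and at most $\log_2J$ of its cosets.

\section{Proof of Theorem \ref{thm_group}}\label{sec_group}

We begin by showing that many small constituents $\theta$ share a nontrivial
piece of $\theta\otimes\overline\theta$. The auxiliary representation $\beta$
will allow us to iterate.

\begin{lemma}\label{lem:popular}
Let $\Gamma$ be a group, $H$ a subgroup of index at most $n$, and $\beta$ a
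representation of $\Gamma$ of degree at most $r$. Let $\calF$ be a nonempty
set of at most $n$ irreducible representations $\theta$ of $\Gamma$, each
satisfying $2\le\deg\theta\le r$ and $(\beta\otimes\theta)^H\ne0$. Put
$x=\log(n/|\calF|)$. Then some nontrivial irreducible representation $\tau$
occurs in $\theta\otimes\overline\theta$ for a proportion at least
$r^{-9}\exp(-3\sqrt{x\log r})$ of the $\theta\in\calF$.
\end{lemma}

\begin{proof}
Let $\eta$ be the largest proportion attained by a nontrivial irreducible
$\tau$. We claim that for every integer $t\ge1$,
\begin{equation}\label{eq:eta}
\eta\ge\tfrac12r^{-2t-6}e^{-x/t}.
\end{equation}
The lemma follows on taking $t=\lfloor\sqrt{x/\log r}\rfloor+1$. In proving
\eqref{eq:eta} we may assume that $\eta\le\frac12r^{-2t}$.

Let $\calA_j$ be the set of irreducible $\pi$ with $\deg\pi\le r^j$ and
$(\beta^{\otimes j}\otimes\pi)^H\ne0$. Then $\calF\subseteq\calA_1$. Each
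$\pi\in\calA_j$ occurs in $\Ind_H^\Gamma(\overline\beta^{\otimes j}|_H)$, so
$|\calA_j|\le nr^j$. For $1\le j\le t$, we count in two ways the pairs
$(\pi,\theta)\in\calA_j\times\calF$ for which $\pi\otimes\theta$ is
irreducible.

First fix $\pi$. We have
$\langle\pi\otimes\theta,\pi\otimes\theta\rangle
=\langle\pi\otimes\overline\pi,\theta\otimes\overline\theta\rangle$, so
$\pi\otimes\theta$ is irreducible unless $\theta\otimes\overline\theta$
contains one of the at most $r^{2j}$ nontrivial irreducible summands of
$\pi\otimes\overline\pi$. This excludes a proportion at most
$\eta r^{2j}\le\frac12$ of the $\theta$. So there are at least
$\frac12|\calA_j||\calF|$ pairs.

Next fix the product $\pi'=\pi\otimes\theta$. It lies in $\calA_{j+1}$, since
a tensor product of $H$-fixed vectors is $H$-fixed. The representation
$\theta\otimes\overline\theta$ is contained in $\pi'\otimes\overline{\pi'}$,
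and it has a nontrivial irreducible summand because $\deg\theta\ge2$. This
leaves at most $r^{2j+2}\eta|\calF|$ choices for $\theta$. Given $\theta$, the
representation $\pi$ is an irreducible summand of
$\pi'\otimes\overline\theta$ of degree $\deg\pi'/\deg\theta$, so there are at
most $r^2$ choices for it.

Comparing the two counts gives $|\calA_j|\le2\eta r^{2t+4}|\calA_{j+1}|$.
Therefore
\[
|\calF|\le(2\eta r^{2t+4})^t\,nr^{t+1}\le n(2\eta r^{2t+6})^t,
\]
which is \eqref{eq:eta}.
\end{proof}

If $\theta$ acts on $V$, then $\theta\otimes\overline\theta$ is the algebra
$\End(V)$, with $\Gamma$ acting by conjugation. By a {\itshape subalgebra} we
will always mean one that contains $1$ and is closed under adjoints. The
subalgebra generated by a copy of $\tau$ may depend on $V$, but the next lemma
shows that there are few possibilities for its summands. The proof adapts the
doubling argument in the Reachability Lemma of Babai and Szemer\'edi
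\cite{BS}.

\begin{lemma}\label{lem:reach}
Let $\tau$ be a nontrivial irreducible representation of a group $\Gamma$, and
let $d\ge2$. There is a set $\mathcal T$ of at most $\exp(O(\log^3d))$
irreducible representations with the following property. Whenever $V$ is
irreducible of degree $d$ and $T\subseteq\End(V)$ is a subrepresentation
isomorphic to $\tau$, every irreducible summand of the subalgebra generated by
$T$ belongs to $\mathcal T$.
\end{lemma}

\begin{proof}
Give $\End(V)$ the inner product $\langle a,b\rangle=\tr(b^*a)$. For subspaces
$A$ and $Z$, write $AZ$ for the span of the products $az$. We first show that
\begin{equation}\label{eq:expand}
\dim AZ\ge\dim A\qquad\text{if $Z$ is nonzero and $\Gamma$-stable.}
\end{equation}
(This is an instance of the fact that doubly stochastic operators do not
decrease rank; compare \cite{Gur}.) Let $(z_i)$ be an orthonormal basis of
$Z$. The sums $\sum z_iz_i^*$ and $\sum z_i^*z_i$ do not depend on the choice
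of this basis, so they are $\Gamma$-invariant. They have the same trace, so by
Schur's lemma both are equal to the same scalar $c>0$. If $R_i$ denotes right
multiplication by $z_i$, it follows that $\sum R_i^*R_i=\sum R_iR_i^*=c$. Let
$P$ and $Q$ be the orthogonal projections onto $A$ and $AZ$. Then, in the
Hilbert--Schmidt norm,
\[
c\dim A=\sum_i\|R_iP\|^2=\sum_i\|QR_iP\|^2\le\sum_i\|QR_i\|^2=c\dim AZ,
\]
which proves \eqref{eq:expand}.

Put $S=\C+T+T^*$ and $A_0=\C$. Given a $\Gamma$-stable subspace $A_j$, we stop
if $A_j^*A_jS=A_j^*A_j$. Otherwise we choose an irreducible subrepresentation
$Z_j\subseteq A_j^*A_jS$ orthogonal to $A_j^*A_j$, and set
$A_{j+1}=A_j+A_jZ_j$. Since $\langle az,a'\rangle=\langle z,a^*a'\rangle$, the
spaces $A_jZ_j$ and $A_j$ are orthogonal. Hence $\dim A_{j+1}\ge2\dim A_j$ by
\eqref{eq:expand}, and the process stops at some $j\le2\log_2d$. At that point
$A_j^*A_j$ contains $1$ and is stable under right multiplication by $S$, so it
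contains the subalgebra generated by $T$.

As a representation, $A_i$ is a quotient of
$\alpha_i:=\bigotimes_{h<i}(1\oplus Z_h)$. So each irreducible summand of our
subalgebra is the last term of a sequence $Z_0,\dots,Z_j$ of irreducible
representations of degree less than $d^2$, with $j\le2\log_2d$, in which each
$Z_i$ occurs in
\[
\overline{\alpha_i}\otimes\alpha_i\otimes(1\oplus\tau\oplus\overline\tau).
\]
This description makes no reference to $V$. The displayed representation has
degree at most $2d^{4i+2}=\exp(O(\log^2d))$, so there are at most
$\exp(O(\log^3d))$ such sequences.
\end{proof}

We next count the two kinds of action that can occur on a minimal subalgebra.
Estimates of this type are familiar consequences of the classification;
compare Jezernik's count of primitive linear groups in \cite{J}.

\begin{lemma}\label{lem:simple}
Let $P$ be a nontrivial finite group and $m\ge2$. There are at most
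$\exp(O(\log^4m))$ of each of the following:
\begin{enumerate}
\item maximal subgroups of $P$ of index $m$ with trivial core;
\item conjugacy classes of embeddings $\gamma:P\to\PGL_m(\C)$ under which
every nontrivial normal subgroup of $P$ acts irreducibly.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|P|\le\exp(O(\log^2m))$, then both parts follow from (G5) and the
observation after it.

(1) We may assume that one such subgroup exists, so that $P$ is primitive of
degree $m$. By (G1) we may then assume that
$\Alt(a)^l\le P\le\Sym(a)\wr\Sym(l)$ with $a^l\le m$. As $|P|\le m^a\,l!$, we
may also assume that $a>10\log_2m$. Put $j=\lfloor\log_2m\rfloor+1$, so that
$j\le a/5$ and $\binom aj>m$. A subgroup of index $m$ meets each factor
$\Alt(a)$ in a subgroup of index at most $m$. By (G2), it contains a product
of pointwise stabilizers of $j$ points, one in each factor. There are at most
$a^{jl}\le m^j$ such products. Each has index at most
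$a^{jl}2^l\,l!\le\exp(O(\log^2m))$ in $P$, and so lies in at most
$\exp(O(\log^4m))$ subgroups.

(2) Fix a minimal normal subgroup $S$ of $P$, and let $\gamma$ be an embedding
as in the statement.

Suppose that $S$ is abelian, and decompose $M_m(\C)$ into eigenspaces $B_\chi$
for the conjugation action of $S$. The kernel of an element of $B_\chi$ is an
$S$-stable subspace of $\C^m$, so the nonzero elements of $B_\chi$ are
invertible. Since $B_1=\C$, each $B_\chi$ has dimension at most $1$, and the
$\chi$ that occur form a group. This group is all of $\widehat S$ because $S$
acts faithfully. Thus $|S|=m^2$. An element of the centralizer $C_P(S)$ acts
on the lines $B_\chi$ through a character of $\widehat S$, and is determined
by that character. So $|P|\le m^2|\Aut(S)|\le\exp(O(\log^2m))$, and we are
done.

Otherwise $S=T^l$ with $T$ nonabelian simple. If an element of $\PGL_m(\C)$
centralizes $\gamma(S)$, then taking commutators of lifts gives a homomorphism
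$S\to\C^\times$. This homomorphism is trivial, and hence so is the element, by
Schur's lemma. It follows that $\gamma$ is determined by $\gamma|_S$. Now
$\gamma|_S$ lifts uniquely to an irreducible representation
$\gamma_1\boxtimes\dots\boxtimes\gamma_l$ of $\widetilde T^{\,l}$, where
$\widetilde T$ is the universal central extension of $T$. The group $P$
preserves the isomorphism class of this lift and permutes the factors
transitively. So $\gamma_1$ determines $\gamma$ up to conjugacy, and it
suffices to count the irreducible representations of $\widetilde T$ of degree
at most $m$.

By (G3) and (G5), only the case $T=\Alt(a)$ with $a>10\log_2m$ remains. Here
$\widetilde T$ is the double cover. The inverse image of a product of
$\lfloor a/4\rfloor$ Klein four-groups, acting on disjoint sets of four
points, is a central product of quaternion groups. Hence a faithful
irreducible representation of $\widetilde T$ has degree at least
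$2^{\lfloor a/4\rfloor}>m$. Thus $\gamma_1$ factors through $\Alt(a)$, and
(G4) applies.
\end{proof}

From now on it is convenient to work with free groups, because their
projective representations lift.

\begin{lemma}\label{lem:step}
Let $\Gamma$ be a free group of finite rank, and $\tau$ a nontrivial
irreducible representation of $\Gamma$. Let $\calF$ be a finite nonempty set
of irreducible representations $\theta$ of degree $d$, such that $\tau$ occurs
in each $\theta\otimes\overline\theta$. Then there are an integer $m\ge2$ and
a subset of $\calF$, of proportion at least $\exp(-O(\log^3d+\log^4m))$, whose
members are either
\begin{enumerate}
\item all induced from one subgroup of index $m$, or
\item all of the form $\gamma\otimes\theta'$, for one representation $\gamma$
of degree $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $\theta\in\calF$, acting on $V$ say, consider the subalgebra of
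$\End(V)$ generated by a copy of $\tau$. Inside it, choose $B$ minimal among
the $\Gamma$-stable subalgebras other than $\C$. By minimality the center of
$B$ is $B$ or $\C$, so $B\cong\C^m$ or $B\cong M_m(\C)$ with $2\le m\le d$.
Since $B^\Gamma=\C$, we can choose a nontrivial irreducible summand $\tau'$ of
$B$.

By Lemma \ref{lem:reach}, after passing to a subset of proportion
$\exp(-O(\log^3d))$ we may assume that $\tau'$, $m$, and the type of $B$ do
not depend on $\theta$. By minimality $\tau'$ generates $B$. Thus $\Gamma$
acts on every $B$ through a faithful action of the same finite group
$P=\Gamma/\ker\tau'$.

Suppose that $B\cong\C^m$. Then $P$ permutes the $m$ minimal idempotents
faithfully and transitively. The action is primitive, since a nontrivial
system of blocks would give a smaller subalgebra. So the stabilizer of a
minimal idempotent $e$ is a maximal subgroup of $P$ of index $m$ with trivial
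core, and $V$ is induced from the representation $eV$ of its inverse image in
$\Gamma$. We conclude by Lemma \ref{lem:simple}(1) and the pigeonhole
principle.

Suppose that $B\cong M_m(\C)$. We obtain an embedding of $P$ in
$\Aut(B)\cong\PGL_m(\C)$. If $S$ is a nontrivial normal subgroup of $P$, then
$B^S$ is a proper $\Gamma$-stable subalgebra of $B$. So $B^S=\C$, and $S$ acts
irreducibly. By Lemma \ref{lem:simple}(2), we may pass to a subset on which
the embedding is constant, for suitable identifications $B=M_m(\C)$. Since
$\Gamma$ is free, the resulting projective representation lifts to
$\gamma:\Gamma\to\SL_m(\C)$, necessarily with finite image. Write
$V=\C^m\otimes V'$ with $B=M_m(\C)\otimes1$. Then
$(\gamma(g)\otimes1)^{-1}\theta(g)$ commutes with $B$, so it has the form
$1\otimes\theta'(g)$. This defines a representation $\theta'$ with
$\theta=\gamma\otimes\theta'$.
\end{proof}

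We can now prove the upper bound of Theorem \ref{thm_group}, together with
some extra information that we will need in order to control ramification.

\begin{proposition}\label{prop:structure}
Let $G$ be a finite group, $H$ a subgroup of index $n$, and $r\ge1$. There are
a subgroup $U$ of $G$ and a representation $\sigma$ of $U$ such that
$\sigma^{U\cap H}\ne0$, the representation $\Ind_U^G\sigma$ is irreducible of
degree at most $r$, and
\[
N_r\le[U:U'(U\cap H)]\,
\exp\Big(C_4(\log r)^4+C_4(\log r)^{3/2}\sqrt{\log(n/N_r)}\Big).
\]
\end{proposition}

\begin{proof}
For $r=1$ take $U=G$ and $\sigma=1$. Assume that $r\ge2$. Choose a surjection
onto $G$ from a free group $\Gamma$ of finite rank, and write $H$ also for the
inverse image of $H$. Let $\calR$ be the set of irreducible summands of
$\C[\Gamma/H]$ of degree at most $r$. Since $m_\rho\le\deg\rho$, we have
$N_r/r^2\le|\calR|\le N_r$.

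By a {\itshape family of degree $d$} we mean a triple $(U,\beta,\calF)$, where
$U$ has finite index in $\Gamma$, $\beta$ is a representation of $U$, and
$\calF$ is a nonempty set of irreducible representations of $U$ of degree $d$,
such that
\[
\theta\longmapsto\Ind_U^\Gamma(\beta\otimes\theta)
\]
is an injection of $\calF$ into $\calR$. In particular
$[\Gamma:U]\cdot\deg\beta\cdot d\le r$. We call the family
{\itshape normalized} if $(\beta\otimes\theta)^{U\cap H}\ne0$ for all
$\theta\in\calF$.

Any family can be normalized at the cost of a factor $r$ in $|\calF|$. Indeed,
by Mackey's formula each $\beta\otimes\theta$ has a nonzero vector fixed by
$U\cap gHg^{-1}$, where $g$ is one of at most $r$ representatives for
$U\backslash\Gamma/H$. We keep the $\theta$ belonging to the most frequent
$g$, and conjugate the triple by $g^{-1}$. This does not change the induced
representations.

Start with the normalized family $(\Gamma,1,\calF_0)$, where $\calF_0$
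consists of the members of $\calR$ of the most frequent degree. Thus
$|\calF_0|\ge N_r/r^3$. Suppose that we have reached a normalized family
$(U,\beta,\calF_i)$ of degree $d\ge2$. The group $U$ is free of finite rank,
and $[U:U\cap H]\le n$. So we may apply Lemma \ref{lem:popular} to $U$ and
$U\cap H$, and then Lemma \ref{lem:step}. This produces an integer $m_i\ge2$
and a subset of $\calF_i$ of one of two kinds.
\begin{enumerate}
\item Each $\theta$ in the subset is $\Ind_{U_1}^U\theta'$, for a fixed
subgroup $U_1$ of index $m_i$. Then
$\beta\otimes\theta=\Ind_{U_1}^U(\beta|_{U_1}\otimes\theta')$, and we pass to
$(U_1,\beta|_{U_1},\{\theta'\})$.
\item Each $\theta$ in the subset is $\gamma\otimes\theta'$, for a fixed
$\gamma$ of degree $m_i$. We pass to $(U,\beta\otimes\gamma,\{\theta'\})$.
\end{enumerate}
In each case we choose one $\theta'$ for each $\theta$, and obtain a family of
degree $d/m_i$. We normalize it and call the resulting set $\calF_{i+1}$. The
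product of the $m_i$ is at most $r$, so we reach degree $1$ after
$s\le\log_2r$ steps.

Put $x=\log(n/N_r)$ and $x_i=\log(n/|\calF_i|)$. Then
$x\le x_0\le\dots\le x_s$ and $x_0\le x+3\log r$, and the two lemmas give
\[
x_{i+1}-x_i\ll\sqrt{x_s\log r}+\log^3r+\log^4m_i .
\]
We sum over $i$, using $\sum_i\log^4m_i\le\log^4r$ and
$\sqrt{x_s}\le\sqrt x+\sqrt{x_s-x}$, to get
\[
x_s-x\ll(\log r)^4+(\log r)^{3/2}\big(\sqrt x+\sqrt{x_s-x}\,\big).
\]
It follows that
\begin{equation}\label{eq:loss}
\log\frac{N_r}{|\calF_s|}=x_s-x\ll(\log r)^4+(\log r)^{3/2}\sqrt x .
\end{equation}

Let $(U,\beta,\calF_s)$ be the last family. Each $\lambda\in\calF_s$ is a
one-dimensional character of $U$, and $\overline\lambda|_{U\cap H}$ occurs in
$\beta|_{U\cap H}$. As $\deg\beta\le r$, at least $|\calF_s|/r$ of the
$\lambda$ agree on $U\cap H$ with a single $\lambda_0\in\calF_s$. Their
quotients by $\lambda_0$ are distinct characters of $U/U'(U\cap H)$, so
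$[U:U'(U\cap H)]\ge|\calF_s|/r$.

Put $\sigma=\beta\otimes\lambda_0$. The kernel of $\Gamma\to G$ lies in $H$.
It acts trivially on $\Ind_U^\Gamma\sigma\in\calR$, so it also lies in $U$ and
acts trivially on $\sigma$. Thus $U$ and $\sigma$ descend to $G$, with the
index $[U:U'(U\cap H)]$ unchanged, and the proposition follows from
\eqref{eq:loss}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_group}]
The upper bound follows from Proposition \ref{prop:structure}, in which
$[G:U]\le r$. For the lower bound, let $[G:U]\le r$ and let $\lambda$ be a
character of $U/U'(U\cap H)$. Then $\lambda$ occurs in $\C[U/(U\cap H)]$, and
hence in the restriction of some irreducible summand $\rho$ of $\C[G/H]$. By
Frobenius reciprocity $\rho$ occurs in $\Ind_U^G\lambda$, so $\deg\rho\le r$.
All these $\lambda$ therefore occur in the restriction of a single
representation of degree $N_r$.
\end{proof}

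\section{Proof of Theorems \ref{thm_max} and \ref{thm_count}}\label{sec_main}

We return to $G=\Gal(\widetilde L/K)$ and $H=\Gal(\widetilde L/L)$. We need to
bound the ramification of the abelian extension supplied by
Proposition \ref{prop:structure}, and then to bound its degree.

\begin{proposition}\label{prop:ram}
Let $U$ be a subgroup of $G$ having a representation $\sigma$ such that
$\sigma^{U\cap H}\ne0$ and $\Ind_U^G\sigma$ is irreducible. Let $W$ be a
normal subgroup of $U$ containing $U\cap H$, and let $F$ and $M$ be the fixed
fields of $U$ and $W$. Then
\[
\rd_M\le\rd_L\,\rd_F^{1/2}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:rd}, and since $\rd_K\ge1$, it suffices to show that every
subgroup $I$ of $G$ satisfies
\begin{equation}\label{eq:local}
c_I(G/W)-\tfrac12c_I(G/U)\le c_I(G/H).
\end{equation}
Choose $g\in G$ uniformly at random. Let $\ell$ and $w$ be the sizes of the
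$I$-orbits of $gU$ and $gH$, and put
\[
e=[I\cap gUg^{-1}:I\cap gWg^{-1}].
\]
The $I$-orbit of $gW$ has size $\ell e$, so \eqref{eq:local} reads
\begin{equation}\label{eq:local2}
\E\Big[\frac12+\frac1\ell\Big(\frac12-\frac1e\Big)\Big]
\le\E\Big[1-\frac1w\Big].
\end{equation}
Since $U\cap H\subseteq W$, we have
\begin{equation}\label{eq:we}
w\ge[I\cap gUg^{-1}:I\cap g(U\cap H)g^{-1}]\ge e .
\end{equation}
When $e\ge2$, the quantity averaged on the left of \eqref{eq:local2} is at
most $1-1/e\le1-1/w$. When $e=1$ it equals $\frac12(1-1/\ell)$, while
$1-1/w\ge\frac12$ unless $w=1$. So \eqref{eq:local2} will follow from
\begin{equation}\label{eq:fixed}
\Pr(w=1)\le\E\big[\mathbf 1_{e=1}/\ell\big].
\end{equation}

As $W$ is normal in $U$, the value of $e$ depends only on the point $gU$ of
$X:=G/U$, and it is constant on $I$-orbits. Let $X_1\subseteq X$ be the set
where $e=1$. The right side of \eqref{eq:fixed} is then
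$|I\backslash X_1|/|X|$. Write $V=\Ind_U^G\sigma=\bigoplus_{x\in X}V_x$, and
put
\[
Z=\Big(\bigoplus_{x\in X_1}V_x\Big)^I .
\]
An $I$-fixed vector is determined by one component in each orbit, so
\[
\frac{\dim Z}{\dim V}\le\frac{|I\backslash X_1|}{|X|}.
\]

Take a nonzero vector of $\sigma^{U\cap H}$, sum its translates over
$H/(U\cap H)$, and normalize. This gives an $H$-fixed unit vector $v\in V$
supported on the points $hU$ with $h\in H$. Suppose that $w=1$, that is, that
$I$ fixes $gH$. Then $I$ fixes $gv$. Moreover, \eqref{eq:we} applied to $gh$
shows that each point $ghU$ of the support of $gv$ lies in $X_1$. Thus
$gv\in Z$.

Let $P$ be the orthogonal projection onto $Z$. Since $V$ is irreducible, the
average of $g^{-1}Pg$ over $G$ is the scalar $\dim Z/\dim V$. Therefore
\[
\Pr(w=1)\le\E\,\|Pgv\|^2=\frac{\dim Z}{\dim V},
\]
which proves \eqref{eq:fixed}.
\end{proof}

The next lemma replaces the count of Hecke characters in
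\cite[Section 3]{RT}. Working one prime at a time gives the exponent that we
need.

\begin{lemma}\label{lem:abelian}
Let $M/F$ be an abelian extension of number fields, and put $f=[F:\Q]$ and
$y=2+\log\rd_M$. Then
\[
[M:F]\le\big(C_5\,y^2\,\rd_M\,\rd_F^{-1/2}\big)^f .
\]
\end{lemma}

\begin{proof}
Let $e_\mfp$ be the ramification index of a finite prime $\mfp$ of $F$. The
inertia groups generate a subgroup of order at most $\prod e_\mfp$, whose
fixed field lies in the narrow Hilbert class field of $F$. So
\begin{equation}\label{eq:cft}
[M:F]\le2^fh_F\prod_\mfp e_\mfp .
\end{equation}
Every ideal class contains an integral ideal of norm at most
$|\Disc(F)|^{1/2}$. As in \cite[Lemma 3.1]{RT}, we deduce that
\begin{equation}\label{eq:class}
h_F\le|\Disc(F)|^{(1+1/y)/2}\,\zeta(1+1/y)^f\le\big(C_6\,y\,\rd_F^{1/2}\big)^f .
\end{equation}

Fix a ramified prime $\mfp$, of norm $q$. For $j\ge0$, let $I^j$ be the image
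of the $j$th unit group of $F_\mfp$ under the reciprocity map. Then
$|I^0|=e_\mfp$ and $|I^j|\ge e_\mfp/q^j$. The exponent of $\mfp$ in the
conductor of a character of $\Gal(M/F)$ is the number of $j\geq 0$ for which
the character is nontrivial on $I^j$. The average of this exponent over all
characters is therefore
\[
a_\mfp=\sum_{j\ge0}\Big(1-\frac1{|I^j|}\Big)\ge\frac12,
\]
and the conductor-discriminant formula gives
\begin{equation}\label{eq:condisc}
\sum_{\mfp\text{ ramified}}a_\mfp\log\N\mfp=f\log(\rd_M/\rd_F).
\end{equation}
Write $e_\mfp=q^{b+u}$, with $b$ an integer and $0\le u<1$. Then
\[
a_\mfp\ge\sum_{j=0}^b\big(1-q^{j-b-u}\big)\ge b+1-\frac{q^{1-u}}{q-1}
\ge b+u-\frac1{q-1}.
\]
The last step holds because the convex function $u-1+q^{1-u}/(q-1)$ equals
$1/(q-1)$ at both $u=0$ and $u=1$. Multiplying by $\log q$ and summing, we
find that
\[
\sum_\mfp\log e_\mfp\le f\log\frac{\rd_M}{\rd_F}
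+\sum_{\mfp\text{ ramified}}\frac{\log\N\mfp}{\N\mfp-1}.
\]
In the last sum, the primes of norm at most $y$ contribute at most
$f\sum_{p\le y}\frac{\log p}{p-1}=f(\log y+O(1))$. By \eqref{eq:condisc}, the
others contribute at most $2fy/(y-1)\le4f$. Hence
$\prod e_\mfp\le(C_7\,y\,\rd_M/\rd_F)^f$, and the lemma follows from
\eqref{eq:cft} and \eqref{eq:class}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_count}]
Take $U$ and $\sigma$ from Proposition \ref{prop:structure}, and let $F$ and
$M$ be the fixed fields of $U$ and $W=U'(U\cap H)$. Then $M/F$ is abelian and
$[F:\Q]\le r[K:\Q]$. Proposition \ref{prop:ram} gives
$\rd_M\rd_F^{-1/2}\le\rd_L$. Since $\rd_F\le\rd_M$, it also gives
$\rd_M\le\rd_L^2$, so that $2+\log\rd_M\ll\log\rd_L$. By
Lemma \ref{lem:abelian},
\[
[U:W]=[M:F]\le\big(C_8\,\rd_L\log^2\rd_L\big)^{r[K:\Q]}.
\]
We insert this into Proposition \ref{prop:structure}. As $(\log r)^4\ll r$,
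the factor $\exp(C_4(\log r)^4)$ is absorbed by enlarging $C_8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_max}]
Here $N_r=n$, so the second factor in \eqref{eq:count} equals $1$. Since
$[L:\Q]=n[K:\Q]\le2^{r[K:\Q]}n$, the first assertion holds with $C_1=2C_2$.
The others follow on taking logarithms, because
\[
\kappa:=\frac{\log(C_1\,\rd_L\log^2\rd_L)}{\log\rd_L}
\]
is bounded for $\rd_L\ge\pi/2$ and tends to $1$ as $\rd_L\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_most}]
Let $C_3<1$, and let $r$ be the integer part of the stated bound. We may
assume that $r\ge1$. The first factor in \eqref{eq:count} is at most
$n^{C_3\kappa\epsilon}$. Since $r\ll\log n$, the second is $n^{o(1)}$,
uniformly as $n\to\infty$. So it suffices that $C_3\kappa$ be at most a
constant less than $1$. This holds for all $L$ if $C_3$ is small enough, and
for any given $C_3<1$ if $\rd_L$ is large enough.
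\end{proof}

\section{Proof of Proposition \ref{prop_sharp}}\label{sec_sharp}

We use ray class fields for moduli at which the units have small image. The
moduli come from a pigeonhole argument in the style of Prachar \cite{P} and of
Adleman, Pomerance, and Rumely \cite{APR}.

\begin{proof}[Proof of Proposition \ref{prop_sharp}]
Choose a field $F\supseteq K$, abelian over $\Q$, with $[F:K]=r$. Put
$f=r[K:\Q]$, and choose $c$ with $F\subseteq\Q(\zeta_c)$. Fix an integer
$t>\max(1,1/\epsilon)$, and let $y\to\infty$.

By the Siegel--Walfisz theorem, for each positive integer $d\le\log^2y$ there
are at least $y/(2\log y)$ integers $j\in(y,2y]$ for which $cdj+1$ is prime.
So for some $j\in(y,2y]$ there are $\gg\log y$ such values of $d$. Take $t$ of
them, say $d_1,\dots,d_t$, and put $p_i=cd_ij+1$ and
$m=p_1\cdots p_t=y^{t+o(1)}$.

Each $p_i$ splits completely in $F$. Hence $(\calO_F/m\calO_F)^\times$ has
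order $y^{tf+o(1)}$, and its exponent divides $cjd_1\cdots d_t=y^{1+o(1)}$.
The group $\calO_F^\times$ is generated by at most $f$ elements, so its image
has order at most $y^{f+o(1)}$. The ray class field $L$ of $F$ modulo $m$
therefore satisfies
\[
[L:F]\ge y^{(t-1)f+o(1)},\qquad \rd_L\le m\,\rd_F=y^{t+o(1)},
\]
the second bound coming from the conductor-discriminant formula. Thus
$[L:K]\ge\rd_L^{(1-\epsilon)f}$ for large $y$.

The extension $L/K$ is Galois, and its group has an abelian subgroup of index
$r$, so all of its constituents have degree at most $r$. Finally,
$[L:K]\to\infty$, and so $\rd_L\to\infty$ by Theorem \ref{thm_max}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APR} L. Adleman, C. Pomerance, and R. Rumely,
\emph{On distinguishing prime numbers from composite numbers},
Ann. of Math. (2) \textbf{117} (1983), 173--206.

\bibitem{BS} L. Babai and E. Szemer\'edi,
\emph{On the complexity of matrix group problems I},
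Proc. 25th IEEE Symposium on Foundations of Computer Science (1984), 229--240.

\bibitem{Cam} P. J. Cameron,
\emph{Finite permutation groups and finite simple groups},
Bull. London Math. Soc. \textbf{13} (1981), 1--22.

\bibitem{DM} J. D. Dixon and B. Mortimer,
\emph{Permutation groups},
Springer-Verlag, New York, 1996.

\bibitem{GS} E. Golod and I. Shafarevich,
\emph{On class field towers},
Izv. Akad. Nauk SSSR \textbf{28} (1964), 261--272.

\bibitem{Green} J. A. Green,
\emph{On the number of automorphisms of a finite group},
Proc. Roy. Soc. London Ser. A \textbf{237} (1956), 574--581.

\bibitem{Gur} L. Gurvits,
\emph{Classical complexity and quantum entanglement},
J. Comput. System Sci. \textbf{69} (2004), 448--484.

\bibitem{J} U. Jezernik,
\emph{Representation and abelianization growth, particularly along expanding sequences},
preprint (2026), arXiv:2610.37399.

\bibitem{JT} P. K. Jha and R. Thangadurai,
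\emph{Heights in algebraic extensions of bounded root discriminant},
preprint (2026), arXiv:2612.33963.

\bibitem{JR} J. Jones and D. Roberts,
\emph{The tame-wild principle for discriminant relations for number fields},
Algebra Number Theory \textbf{8} (2014), 609--645.

\bibitem{LaS} V. Landazuri and G. M. Seitz,
\emph{On the minimal degrees of projective representations of the finite Chevalley groups},
J. Algebra \textbf{32} (1974), 418--443.

\bibitem{Leshin} J. Leshin,
\emph{Solvable number field extensions of bounded root discriminant},
Proc. Amer. Math. Soc. \textbf{141} (2013), 3341--3352.

\bibitem{LiS} M. W. Liebeck and A. Shalev,
\emph{Fuchsian groups, coverings of Riemann surfaces, subgroup growth, random quotients and random walks},
J. Algebra \textbf{276} (2004), 552--601.

\bibitem{LM} A. Lubotzky and B. Martin,
\emph{Polynomial representation growth and the congruence subgroup problem},
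Israel J. Math. \textbf{144} (2004), 293--316.

\bibitem{Mar} A. Mar\'oti,
\emph{On the orders of primitive groups},
J. Algebra \textbf{258} (2002), 631--640.

\bibitem{MW} R. Meshulam and A. Wigderson,
\emph{Expanders in group algebras},
Combinatorica \textbf{24} (2004), 659--680.

\bibitem{N} J. Neukirch,
\emph{Algebraic number theory},
Springer-Verlag, Berlin, 1999.

\bibitem{O} A. Odlyzko,
\emph{Bounds for discriminants and related estimates for class numbers, regulators and zeros of zeta functions: a survey of recent results},
S\'em. Th\'eor. Nombres Bordeaux (2) \textbf{2} (1990), 119--141.

\bibitem{P} K. Prachar,
\emph{\"Uber die Anzahl der Teiler einer nat\"urlichen Zahl, welche die Form $p-1$ haben},
Monatsh. Math. \textbf{59} (1955), 91--97.

\bibitem{RT} J. Rouse and F. Thorne,
\emph{On the existence of large degree Galois representations for fields of small discriminant},
Pacific J. Math. \textbf{271} (2014), 243--256; arXiv:1211.1353.

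\bibitem{S} L. Sabatini,
\emph{The growth of abelian sections},
arXiv:2106.04472.

\end{thebibliography}
\end{document}
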